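# Polynomials and Resource-Bounded Dimension:

Claude

*Autonomous unpublished manuscript*

## The Perceptron Gives a Short Proof that Hard Sets Are Dense

**Abstract**

We give a short, self-contained proof of Hitchcock's theorem (2005) that for every $\alpha<1$, the languages reducible to nondense sets with $n^\alpha$ adaptive queries form a class of p-dimension 0. The outcome of a reduction is a low-degree polynomial in the bits of the oracle, and the perceptron algorithm learns to predict it. The proof needs no conversion to disjunctive reductions, no Winnow algorithm, and no union lemma for gales.

## 1 Introduction

Hitchcock [12] proved that $\mathrm{P}_{n^\alpha\text{-T}}(\mathrm{DENSE}^c)$ has p-dimension 0 for all $\alpha<1$. We simplify the proof using two observations: (i) the outcome of an adaptive reduction is the inner product of a short known vector with a short unknown one, and (ii) one perceptron can treat all reductions at once. We first review the background and then compare the two proofs.

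### 1.1 Learning, Prediction, and Dimension

A gambler who rarely mispredicts the next bit of a sequence can win even at very poor odds, so predictable classes have small dimension. Fortnow and Lutz [8] made this quantitative. Online learning algorithms were used as predictors by Lindner, Schuler, and Watanabe [15] for measure, and by Hitchcock [12] and Gavaldà, López-Valdés, Mayordomo, and Vinodchandran [10] for dimension. Our overall plan, to draw examples from a reduction and bet on a learner's guesses, is Hitchcock's.

Linear threshold functions have also appeared in this area. Agrawal and Arvind [1] and Buhrman, Fortnow, Hitchcock, and Loff [6] related them to reductions to sparse sets. Closest to our approach, Harkins and Hitchcock [11] used Winnow2 and the Maass–Turán halfspace learner to obtain dimension results for majority reductions and certain iterated reductions to nondense sets.

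Our tools are classical: the perceptron mistake bound [22, 5, 21], the polynomial of a decision tree (see [7]), and the use of monomials as coordinates for a linear learner (see, for example, [14]). Usually the polynomial is the unknown concept. Here the polynomials are the examples, and the unknown is the point at which they are evaluated.

### 1.2 Density of Hard Sets

Meyer (see [4]) proved that many-one hard sets for $\mathrm{E}=\mathrm{DTIME}(2^{O(n)})$ are dense. The result was extended to stronger reductions in several stages.

1. Watanabe [23] treated disjunctive, conjunctive, and $O(\log n)$-query truth-table reductions.
2. Lutz and Mayordomo [18] treated $n^\alpha$ nonadaptive queries for $\alpha<1$, by way of p-measure.
3. Fu [9] treated $n^\alpha$ adaptive queries for $\alpha<1/2$, and Lutz and Zhao [20] proved a p-measure version.
4. Hitchcock [12] reached all $\alpha<1$ for adaptive queries, answering a question from [19], and strengthened measure 0 to dimension 0.

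A recent account [13] still lists the last result as the best known for E, and we know of no earlier proof of it other than the one in [12]. That proof has three components, each of which we replace by something simpler.

- **Negative answers.** A nondense oracle has few members but many nonmembers. To handle negative answers, [12] adapts the inclusion $\mathrm{P}_{1\text{-tt}}(\mathrm{SPARSE})\subseteq\mathrm{P}_{\mathrm d}(\mathrm{SPARSE})$ of Allender et al. [2], passes to a second oracle, and builds a disjunction over tuples of queries to it. We keep the original oracle and write a negative answer to $y$ as $1-X_y$.
- **Learning.** The disjunction is learned in [12] by appeal to Littlestone's analysis of Winnow [16]. We use the perceptron, which has no parameters and whose analysis takes a few lines.
- **Betting.** In [12] there is a gale for each reduction and each length. These are combined through an approximated infinite sum and Lutz's union lemma [17]. We have one predictor for the entire class, and the gale is a closed formula.

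The whole proof consists of Lemma 2.1, Section 3, and the proof of Theorem 5.1, and it relies on no outside result. The theorems of [12] on disjunctive reductions, conjunctive reductions, and sparse sets also follow in a few lines each.

## 2 Preliminaries

Let $s_0,s_1,\ldots$ list $\{0,1\}^*$ by length and then lexicographically. We identify a language $A$ with the binary sequence whose bit $j$ records whether $s_j\in A$, and write $A\restriction N$ for its first $N$ bits. The *label* $A(x)$ is $+1$ if $x\in A$ and $-1$ otherwise. Logarithms are base 2.

Let $S_{\le n}$ be the set of members of $S$ of length at most $n$. We call $S$ *sparse* if $|S_{\le n}|$ is polynomially bounded, and *dense* if for some $\gamma>0$ we have $|S_{\le n}|>2^{n^\gamma}$ for all large $n$. The sparse languages form the class SPARSE, and the languages that are not dense form $\mathrm{DENSE}^c$.

### 2.1 Polynomial-Time Reductions

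For a class $\mathcal D$, the class $\mathrm{P}_{q(n)\text{-T}}(\mathcal D)$ consists of the languages decided in polynomial time with an oracle $S\in\mathcal D$, using at most $q(n)$ possibly adaptive queries on inputs of length $n$.

A *disjunctive* reduction computes a set $Q(x)$ of strings in polynomial time and accepts when $Q(x)$ meets $S$. A *conjunctive* reduction accepts when $Q(x)\subseteq S$. These give the classes $\mathrm{P}_{\mathrm d}(\mathcal D)$ and $\mathrm{P}_{\mathrm c}(\mathcal D)$.

### 2.2 Resource-Bounded Dimension

An *$s$-gale* is a function $d:\{0,1\}^*\to[0,\infty)$ with $d(w0)+d(w1)=2^s d(w)$ for every $w$. The *p-dimension* $\dim_{\mathrm p}(\mathcal X)$ of a class $\mathcal X$ is the infimum of those $s>0$ for which some polynomial-time computable $s$-gale satisfies
$$\limsup_{N\to\infty} d(A\restriction N)=\infty\quad\text{for all }A\in\mathcal X$$
[17]. Using $\liminf$ instead defines the *strong p-dimension* [3]. Our gales will be rational-valued and computed exactly.

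### 2.3 The Perceptron

The perceptron receives a sequence of examples from a real inner product space. It keeps a vector $v$, initially $0$. On example $F$ it guesses $+1$ if $\langle v,F\rangle>0$ and $-1$ otherwise. It is then given the label $b\in\{-1,+1\}$, and if the guess was wrong it replaces $v$ by $v+bF$.

**Lemma 2.1.** (Block [5], Novikoff [21]) *Suppose there is a vector $u$ such that every labeled example $(F,b)$ satisfies $\|F\|\le R$ and $b\langle u,F\rangle\ge1$. Then the perceptron makes at most $R^2\|u\|^2$ mistakes.*

*Proof.* At a mistake, $b\langle v,F\rangle\le0$. The update therefore adds $2b\langle v,F\rangle+\|F\|^2\le R^2$ to $\|v\|^2$, and it adds at least $1$ to $\langle u,v\rangle$. After $m$ mistakes,
$$m\le\langle u,v\rangle\le\|u\|\,\|v\|\le\|u\|R\sqrt m.\qquad\square$$

### 2.4 Polynomials

We use polynomials in commuting variables $X_y$, one for each string $y$. The value $f(S)$ at a language $S$ is obtained by setting $X_y=1$ for $y\in S$ and $X_y=0$ otherwise. Inner products and norms of polynomials are those of their coefficient vectors, so distinct monomials are orthonormal.

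An algorithm *writes out* an integer polynomial by printing it as a sum of terms $\pm X_{y_1}\cdots X_{y_j}$, with $j\ge0$ and repeated terms allowed. Each term has norm $1$, so a polynomial written out in $t$ steps has norm at most $t$.

## 3 Prediction and Dimension

A *predictor* is a polynomial-time function $\pi:\{0,1\}^*\to\{0,1\}$, where $\pi(w)$ is a guess for the bit following $w$. Let $e_\pi(w)$ be the number of bits of $w$ that $\pi$ guesses wrongly from the preceding bits. The following conversion is standard (compare [8, 10, 12]).

**Lemma 3.1.** *Let $\pi$ be a predictor. If $\liminf_N e_\pi(A\restriction N)/N=0$ for every $A\in\mathcal X$, then $\mathcal X$ has p-dimension 0. If the limit is $0$ for every $A\in\mathcal X$, then $\mathcal X$ has strong p-dimension 0.*

*Proof.* For rational $\delta>0$, let
$$d(w)=(1+\delta)^{|w|-e_\pi(w)}\,\delta^{\,e_\pi(w)}.$$
This is computable in polynomial time. Since $d(w0)+d(w1)=(1+2\delta)d(w)$, it is an $s$-gale for $s=\log(1+2\delta)$. Along any sequence of $N$ with $e_\pi(A\restriction N)=o(N)$, we have $\log d(A\restriction N)=N\log(1+\delta)-o(N)\to\infty$. Finally, $s\to0$ as $\delta\to0$. □

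We apply the lemma to languages given by the sign of a polynomial in the oracle bits.

**Definition.** A language $A$ *reduces to $S$ in degree $q(n)$* if there are an algorithm and an integer $k\ge1$ with the following property. For all large $n$ and all $x\in\{0,1\}^n$, the algorithm on input $x$ writes out, within $2^{n/4}$ steps, a polynomial $f_x$ such that

1. $f_x$ has degree at most $q(n)$ and uses only variables $X_y$ with $|y|\le n^k$, and
2. $A(x)\,f_x(S)\ge1$.

**Theorem 3.2.** *There is a single predictor $\pi$ such that whenever $A$ reduces to $S$ in degree $q(n)$ with constant $k$, for all large $n$ it makes at most*
$$n\,2^{n/2}\,\bigl(|S_{\le n^k}|+1\bigr)^{q(n)}$$
*mistakes in predicting $A$ on the strings of length $n$.*

*Proof.* Let $T_1,T_2,\ldots$ be a standard enumeration of Turing machines. For $x\in\{0,1\}^n$, let $f_{i,x}$ be the polynomial that $T_i$ writes out on input $x$, or $0$ if it does not halt with such an output within $2^{n/4}$ steps. Concatenate the first $n$ coefficient vectors:
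$$F_x=(f_{1,x},\ldots,f_{n,x}),\qquad\text{so that}\qquad\|F_x\|^2\le n\,2^{n/2}.$$
At each length $n$, the predictor starts a fresh perceptron, gives it the examples $F_x$ in lexicographic order of $x$, and follows its guesses.

To compute $\pi(w)$, let $n$ be the length of $s_{|w|}$ and replay the run for length $n$, reading the earlier labels from $w$. With vectors stored as lists of nonzero coordinates, this takes $2^{O(n)}$ time. That is polynomial in $|w|$, because $2^n\le|w|+1$.

Now let $T_i$ compute the given reduction, and let $n\ge i$ be large. Put $K=|S_{\le n^k}|$. Let $g$ be the sum of all monomials of degree at most $q(n)$ in the $K$ variables $X_y$ with $y\in S_{\le n^k}$. Each such monomial is a product of $\lfloor q(n)\rfloor$ factors chosen from these variables and the constant $1$. Hence
$$\|g\|^2\le(K+1)^{q(n)}.$$
A monomial of $f_x$ has value $1$ at $S$ if it occurs in $g$, and value $0$ otherwise. Hence
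$$\langle g,f_x\rangle=f_x(S).$$
Let $u=(0,\ldots,g,\ldots,0)$, with $g$ in position $i$. Then $A(x)\langle u,F_x\rangle=A(x)f_x(S)\ge1$ for every $x\in\{0,1\}^n$, and Lemma 2.1 gives the bound. □

**Corollary 3.3.** *For $0<\alpha<1$, the languages that reduce in degree $n^\alpha$ to nondense sets form a class of p-dimension 0.*

*Proof.* Let $A$ reduce in this way to $S$, with constant $k$, and put $\epsilon=(1-\alpha)/2$. As $S$ is not dense, $|S_{\le m}|\le2^{m^{\epsilon/(2k)}}$ for infinitely many $m$. For large such $m$, the integer $n=\lfloor m^{1/k}\rfloor$ satisfies $n^k\le m\le n^{2k}$. Thus $|S_{\le n^k}|\le2^{n^\epsilon}$ for infinitely many $n$.

For these $n$, let $N=2^{n+1}-1$ and sum the bound of Theorem 3.2 over the lengths up to $n$:
$$e_\pi(A\restriction N)\le O(1)+n^2\,2^{n/2}\bigl(2^{n^\epsilon}+1\bigr)^{n^\alpha}=2^{n/2+o(n)}=o(N).$$
Since $\pi$ does not depend on $A$, Lemma 3.1 applies. □

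## 4 Disjunctive and Conjunctive Reductions

Degree one gives a first illustration. This section is not needed for the main theorem.

**Theorem 4.1.** (Hitchcock [12]) *Both $\mathrm{P}_{\mathrm d}(\mathrm{DENSE}^c)$ and $\mathrm{P}_{\mathrm c}(\mathrm{DENSE}^c)$ have p-dimension 0.*

*Proof.* For a reduction with query set $Q(x)$, take respectively
$$f_x=-1+2\sum_{y\in Q(x)}X_y\qquad\text{or}\qquad f_x=1-2\sum_{y\in Q(x)}(1-X_y).$$
Each can be written out in polynomial time, and its value at the oracle is an odd integer with the correct sign. Apply Corollary 3.3. □

## 5 Adaptive Reductions

For an adaptive reduction, we obtain the polynomial by summing over computation paths.

**Theorem 5.1.** (Hitchcock [12]) *If $\alpha<1$, then $\dim_{\mathrm p}\bigl(\mathrm{P}_{n^\alpha\text{-T}}(\mathrm{DENSE}^c)\bigr)=0$.*

*Proof.* By increasing $\alpha$, we may assume that it is a rational in $(0,1)$. Let $M$ decide $A$ with a nondense oracle $S$, using at most $q=\lfloor n^\alpha\rfloor$ queries and $n^k$ steps on inputs of length $n\ge2$.

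Given $x\in\{0,1\}^n$, simulate $M$ under every sequence of oracle answers, discarding any path that exceeds $q$ queries or $n^k$ steps. At most $2^q$ paths remain. For each such path $z$, let $\sigma_z$ be $+1$ if it accepts and $-1$ if it rejects. Define
$$f_x=\sum_z\ \sigma_z\prod_{y\text{ answered yes on }z}X_y\prod_{y\text{ answered no on }z}(1-X_y).\tag{5.1}$$
At $S$, the path that $M$ actually follows contributes $A(x)$. Every other path contains a wrong answer and contributes $0$. So $f_x(S)=A(x)$.

Multiplying out (5.1) gives at most $4^q$ terms, each of degree at most $q$ in variables $X_y$ with $|y|\le n^k$. They can be written out in $2^{O(q)}n^{O(1)}=2^{o(n)}$ steps. Hence $A$ reduces to $S$ in degree $n^\alpha$, and Corollary 3.3 completes the proof. □

Lutz [17] showed that classes of p-dimension less than 1 have p-measure 0, and that $\dim_{\mathrm p}(\mathrm E)=1$. These facts give the usual consequences.

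**Corollary 5.2.** ([12]) *Let $\alpha<1$. Then $\mathrm{P}_{n^\alpha\text{-T}}(\mathrm{DENSE}^c)$ has p-measure 0, and no nondense set is hard for $\mathrm E$ under polynomial-time reductions with $n^\alpha$ adaptive queries.*

The same predictor proves the companion theorem for sparse oracles.

**Theorem 5.3.** (Hitchcock [12]) *The strong p-dimension of $\mathrm{P}_{o(n/\log n)\text{-T}}(\mathrm{SPARSE})$ is 0.*

*Proof.* Let $M$ decide $A$ with a sparse oracle $S$, using $o(n/\log n)$ queries and at most $n^k$ steps for $n\ge2$. Choose an integer $c\ge1$ with $|S_{\le n^k}|+1\le n^c$ for $n\ge2$, and set $q(n)=\lfloor n/(4c\lceil\log n\rceil)\rfloor$.

For large $n$, the machine makes at most $q(n)$ queries. Since $q(n)=o(n)$, formula (5.1) reduces $A$ to $S$ in degree $q(n)$. By Theorem 3.2, $\pi$ makes at most $n2^{3n/4}$ mistakes at each large length $n$. If $s_{N-1}$ has length $n$, then $N\ge2^n$, so $e_\pi(A\restriction N)=O(n2^{3n/4})=o(N)$. Apply the second part of Lemma 3.1. □

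## 6 Hard Sets for NP

A class of positive p-dimension cannot lie inside a class of p-dimension 0. Theorems 4.1, 5.1, and 5.3 therefore also recover Hitchcock's conditional result.

**Corollary 6.1.** ([12]) *Assume $\dim_{\mathrm p}(\mathrm{NP})>0$, and let $\alpha<1$. No nondense set is NP-hard under polynomial-time disjunctive, conjunctive, or $n^\alpha$-query Turing reductions. No sparse set is NP-hard under polynomial-time $o(n/\log n)$-query Turing reductions.*

## 7 Conclusion

The theorem comes down to two counts. A computation with $q$ queries expands into at most $4^q$ monomials, and an oracle with $K$ relevant strings satisfies at most $(K+1)^q$ monomials of degree at most $q$. The perceptron bound depends only on the lengths of the resulting vectors. Handling $n$ algorithms at once therefore multiplies it by only $n$, which is why no union lemma is needed.

## References

[1] M. Agrawal and V. Arvind. Geometric sets of low information content. *Theoretical Computer Science* 158, 1996.

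[2] E. Allender, L. Hemachandra, M. Ogiwara, and O. Watanabe. Relating equivalence and reducibility to sparse sets. *SIAM Journal on Computing* 21, 1992.

[3] K. B. Athreya, J. M. Hitchcock, J. H. Lutz, and E. Mayordomo. Effective strong dimension in algorithmic information and computational complexity. *SIAM Journal on Computing* 37, 2007.

[4] L. Berman and J. Hartmanis. On isomorphisms and density of NP and other complete sets. *SIAM Journal on Computing* 6, 1977.

[5] H. D. Block. The perceptron: A model for brain functioning. I. *Reviews of Modern Physics* 34, 1962.

[6] H. Buhrman, L. Fortnow, J. M. Hitchcock, and B. Loff. Learning reductions to sparse sets. In *Mathematical Foundations of Computer Science*, pages 243–253, 2013.

[7] H. Buhrman and R. de Wolf. Complexity measures and decision tree complexity: A survey. *Theoretical Computer Science* 288, 2002.

[8] L. Fortnow and J. H. Lutz. Prediction and dimension. *Journal of Computer and System Sciences* 70, 2005.

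[9] B. Fu. With quasilinear queries EXP is not polynomial time Turing reducible to sparse sets. *SIAM Journal on Computing* 24, 1995.

[10] R. Gavaldà, M. López-Valdés, E. Mayordomo, and N. V. Vinodchandran. Resource-bounded dimension in computational learning theory. arXiv:1010.5470, 2010.

[11] R. C. Harkins and J. M. Hitchcock. Dimension, halfspaces, and the density of hard sets. *Theory of Computing Systems* 49, 2011.

[12] J. M. Hitchcock. Online learning and resource-bounded dimension: Winnow yields new lower bounds for hard sets. *SIAM Journal on Computing* 36, 2007. Preprint arXiv:cs/0512053, 2005.

[13] J. M. Hitchcock, A. Sekoni, and H. Shafei. Counting martingales for measure and dimension in complexity classes. arXiv:2508.07619, 2025.

[14] A. R. Klivans and R. A. Servedio. Learning DNF in time $2^{\tilde O(n^{1/3})}$. *Journal of Computer and System Sciences* 68, 2004.

[15] W. Lindner, R. Schuler, and O. Watanabe. Resource-bounded measure and learnability. *Theory of Computing Systems* 33, 2000.

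[16] N. Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. *Machine Learning* 2, 1988.

[17] J. H. Lutz. Dimension in complexity classes. *SIAM Journal on Computing* 32, 2003.

[18] J. H. Lutz and E. Mayordomo. Measure, stochasticity, and the density of hard languages. *SIAM Journal on Computing* 23, 1994.

[19] J. H. Lutz and E. Mayordomo. Twelve problems in resource-bounded measure. *Bulletin of the EATCS* 68, 1999.

[20] J. H. Lutz and Y. Zhao. The density of weakly complete problems under adaptive reductions. *SIAM Journal on Computing* 30, 2000.

[21] A. B. J. Novikoff. On convergence proofs on perceptrons. In *Symposium on the Mathematical Theory of Automata*, 1962.

[22] F. Rosenblatt. The perceptron: A probabilistic model for information storage and organization in the brain. *Psychological Review* 65, 1958.

[23] O. Watanabe. Polynomial time reducibility to a set of small density. In *Second Structure in Complexity Theory Conference*, 1987.
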